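\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mdframed}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{protocol}[theorem]{Protocol}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\!\langle#1|}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Cl}{\mathrm{Cl}_2}
\newcommand{\Tin}{T_{\mathrm{in}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
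\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\negl}{negl}

\title{The Easiness of Learning Noisy Quantum Circuits\\ and its Cryptographic Consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fefferman, Ghosh, Sinha and Yuen proposed one-way state generators and digital signatures whose public keys are the output states of secret random circuits, and argued that noisy devices can run them securely. Their proofs give the adversary noiseless copies of the public key. We show that the noisy copies which a device actually emits reveal the secret key.

We give a polynomial-time algorithm that properly learns a 1D brickwork circuit from copies of its output under local depolarizing noise. For iSWAP-type gates it learns every circuit of depth up to $n^{1/3}/\log n$, throughout the noise range proposed for these schemes. For generic gates, including Haar-random ones, it learns random circuits of any polynomial depth at small inverse-polynomial noise rates. From noiseless copies, the best known algorithm stops at depth $O(\log n)$.

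We also strengthen the original security theorem. Under the same assumption and at the same noise rate, we obtain signatures that stay secure when the adversary holds noisy public keys. Only the signer uses an error-correcting code, and its overhead may grow arbitrarily slowly.
\end{abstract}

\section{Introduction}

Hard learning problems are a rich source of cryptography, and noise usually makes them harder. Learning parities is easy until the examples are corrupted. Fefferman, Ghosh, Sinha and Yuen~\cite{FGSY25} brought the link between learning and cryptography to quantum circuits. Their \emph{No-Learning Assumption} says that a random circuit $C$ cannot be recovered efficiently from copies of $\ket C=C\ket{0^n}$. They used it to build one-way state generators (OWSGs) and digital signatures, and they gave ``NISQ-friendly'' versions intended for devices of inverse-polynomial fidelity.

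For those versions they prove two things: a noisy device runs the scheme correctly, and an adversary holding \emph{ideal} copies of $\ket C$ cannot break it. But a noisy signer never produces ideal copies. An error in the middle of the circuit passes through the remaining secret gates, so the error on the output depends on the key. This leaves the following question open.
\begin{center}
\emph{Are random circuits still hard to learn from the states that a noisy device prepares?}
\end{center}

\subsection*{Our results}

\begin{itemize}
\item \textbf{Learning deep circuits from noisy copies.} For broad families of gates the answer is no. A single polynomial-time algorithm recovers the circuit layer by layer, at depths where the noiseless problem is conjectured to be hard (Theorems~\ref{thm:du} and~\ref{thm:generic}).

\item \textbf{An attack on NISQ-friendly cryptography.} For these gates, the OWSG and the signature scheme of~\cite{FGSY25} are broken once their public keys come from a noisy device (Corollary~\ref{cor:attack}). The attacker is passive and injects no faults.

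\item \textbf{Signatures that are secure with noisy keys.} We modify the signer so that the original assumption implies security against an adversary who holds the real device output (Theorem~\ref{thm:repair}).
\end{itemize}

\subsection*{Organization}
Section~\ref{sec:intro-learn} states the learning theorems, and Section~\ref{sec:intro-why} explains their mechanism and scope. Section~\ref{sec:intro-crypto} states the cryptographic consequences. After the preliminaries in Section~\ref{sec:prelim}, Section~\ref{sec:alg} analyzes the algorithm on circuits with a property that we call rigidity. Section~\ref{sec:rigid} proves that property, and Section~\ref{sec:crypto} treats the cryptography.

\subsection{Our learning theorems}\label{sec:intro-learn}

We consider depth-$d$ brickwork circuits on a ring of $n$ qubits, with gates from a public finite set $\cG$. After each layer, every qubit is depolarized with probability $p$. We write $\rho_C$ for the noisy output and
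\[
F=(1-p)^{nd}
\]
for the probability that no fault occurs. This is the per-gate noise model discussed in~\cite{FGSY25}, whose schemes are designed for $F\ge1/\poly(n)$. Their example is $d=\log^2n$ and $p\approx1/(n\log n)$.

An algorithm \emph{learns $C$ with error $\delta$} if, with probability $1-\delta$, it outputs a depth-$d$ brickwork circuit $D$ over $\cG$ that agrees with $C$ in every layer but the first and satisfies $|\langle C|D\rangle|^2\ge1-\delta$. In particular, the learning is proper.

\subsubsection{iSWAP-type gates}

Call $\cG$ \emph{separated} if, for all distinct $g,h\in\cG$, there is a one-qubit Pauli $P$ such that $g^\dagger hPh^\dagger g$ is not a sum of one-qubit operators. A gate is \emph{dual-unitary}~\cite{BKP19} if its four operator Schmidt coefficients are equal. An example is iSWAP with arbitrary one-qubit gates before and after it.

\begin{theorem}\label{thm:du}
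Fix a separated set $\cG$ of dual-unitary gates such that $g\ket{00}$ is entangled for every $g\in\cG$. There is a constant $c>0$ such that, for $d\le n/4$ and $0<p\le c/d^4$, every depth-$d$ circuit $C$ over $\cG$ can be learned with error $\delta$ from copies of $\rho_C$ in time $\poly(n,1/p,1/F,1/\delta)$.

In particular, the time is $\poly(n,1/\delta)$ whenever $d\le n^{1/3}/\log n$, $p\ge1/\poly(n)$ and $F\ge1/\poly(n)$.
\end{theorem}

The theorem covers circuits that alternate iSWAP layers with one-qubit gates from $\{\sqrt X,\sqrt Y,\sqrt W\}$, starting from $\ket+^{\otimes n}$ (Appendix~\ref{app:gates}). These are a one-dimensional, iSWAP version of the random circuits of~\cite{Aru19}.

\subsubsection{Generic gates}

The leak is not special to dual-unitary gates. Let $\Cl$ be the two-qubit Clifford group.

\begin{theorem}\label{thm:generic}
Let $d\le\poly(n)$, and let $\cG$ be one of the following.
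\begin{enumerate}
\item[(a)] A fixed union of cosets $\Cl G_1\cup\dots\cup\Cl G_k$, where $(G_1,\dots,G_k)$ lies outside a set of measure zero.
\item[(b)] A list of $(nd)^3$ independent Haar-random gates.
\end{enumerate}
There is a constant $c$ such that the following holds for $0<p\le(nd)^{-c}$. With probability $1-O(1/n)$ over a uniformly random depth-$d$ circuit $C$, and over $\cG$ in case (b), the circuit can be learned with error $\delta$ from copies of $\rho_C$ in time $\poly(n,1/p,1/\delta)$.
\end{theorem}

Case (b) is the gate model of Arunachalam, Huang and Sinha~\cite{AHS26}, who learn such circuits from noiseless copies in time $\poly(n)2^{O(d)}$.

The dependence on $1/p$ is necessary if No-Learning holds, because $N$ noisy copies are within trace distance $Nndp$ of $N$ ideal copies. We assume that $p$ is public, but hiding it is no defense. Copies at rates $p$ and $p'$ are within distance $Nnd|p-p'|$, so a good enough value can be guessed with inverse-polynomial probability.

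\subsection{Why noise helps the learner}\label{sec:intro-why}

\subsubsection{The mechanism}

If the last thing that happened to a qubit of a state $\rho$ was depolarizing noise, then every Pauli $P$ on that qubit satisfies
\begin{equation}\label{eq:dom}
\rho\succeq\tfrac p4\,P\rho P .
\end{equation}
So the noise marks the tensor factorization into qubits that held just before the last layer. The learner guesses a gate of that layer, undoes it, and tests~\eqref{eq:dom} on the two inputs. A correct guess passes.

After a wrong guess, $P$ is in effect replaced by an operator with a component that acts on both inputs. The backward light cone of that component is two qubits wider than the light cone of any earlier fault. We show that no single fault can imitate it, and that pairs of nearby faults are too rare to help. So the inequality fails, by an inverse-polynomial margin.

Once a layer is known, its noise is cancelled and the procedure repeats. Gates are identified exactly, so errors do not accumulate with depth.

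\subsubsection{The scope}

We do not refute the noiseless No-Learning Assumption, nor the theorems of~\cite{FGSY25} as they are stated. We refute the conclusion that those theorems make a noisy implementation secure. If $\rho_C$ were exactly a mixture of $\proj C$ and white noise, it could be simulated from ideal copies, and that conclusion would follow. The white-noise theorem of~\cite{DHB24} is weaker: it is approximate, and it concerns only standard-basis measurement outcomes.

Our theorems have three limits. First, the attacker is noiseless, as the adversaries of~\cite{FGSY25} are allowed to be. Second, for generic gates we handle only noise weaker than in their example. Third, we do not cover fixed gate sets that contain degenerate gates such as the identity or CNOT, and their default gate set contains all Clifford gates. We do cover almost every small perturbation of a union of Clifford cosets. We also cover a gate set that contains $\Cl$ and grows with $n$, at exactly their example parameters (Remark~\ref{rem:clifford}).

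\subsection{Consequences for NISQ-friendly cryptography}\label{sec:intro-crypto}

The NISQ-friendly OWSG of~\cite{FGSY25} outputs $\ket{C_1}\otimes\dots\otimes\ket{C_t}$. A candidate key $(D_1,\dots,D_t)$ is accepted if at least $k$ of the projections onto the $\ket{D_i}$ succeed. Their signature scheme publishes one such state for each message bit, and it signs by revealing the matching circuits. By \emph{security with noisy keys} we mean their security experiment with one change: the adversary's copies are the ones that the noisy device produces.

\begin{corollary}\label{cor:attack}
Suppose that Theorem~\ref{thm:du} or Theorem~\ref{thm:generic} applies, that $p,F\ge1/\poly(n)$, and that $k\le t/2$. Then neither scheme is secure with noisy keys. A polynomial-time adversary inverts the OWSG, and signs either message without seeing any signature, with probability $1-O(1/n)$.
\end{corollary}

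A small amount of encoding at the signer removes the leak.

\begin{theorem}\label{thm:repair}
Let $\cG$ be any fixed set of gates that are products of Clifford and $T$ gates. Let $\log n\le d\le\poly(n)$ and $p=O(\log n/(nd))$. Let $f(n)\le\log n$ be any efficiently computable function that tends to infinity. Under the $\negl(n)$-No-Learning Assumption for depth-$d$ circuits over $\cG$, there is a one-time signature scheme with these properties.
\begin{enumerate}
\item Each secret circuit contributes $n$ unencoded qubits to the public key, and the signer prepares them with $O(f(n)\,nd)$ noisy operations.
\item An unencoded noisy verifier accepts honest signatures with probability $1-2^{-\Omega(n)}$.
\item The scheme is secure with noisy keys.
\end{enumerate}
\end{theorem}

The signer in this scheme needs ancillas, mid-circuit measurements and classical control. The verifier is the same as in~\cite{FGSY25}.

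\subsection{Related work}

\paragraph{Learning shallow circuits:} Local inversions give efficient learners for the outputs of shallow circuits~\cite{HLB24,LL24}. Random brickwork circuits of depth $O(\log n)$ can be recovered exactly, from queries~\cite{FGZ24} or from copies of the output~\cite{AHS26}. The last of these is the closest work. Like ours, it peels off layers and exploits the edge of a light cone. It measures a two-point correlation, at a cost exponential in $d$. Our input is different, since we need the noise, and our cost is polynomial in $d$. Li et al.~\cite{LZZ26} learn descriptions of noisy states by using the damping of Pauli paths at constant noise rates. They do not recover the circuit.

\paragraph{Cryptography on noisy devices:} Haug, Bharti and Koh~\cite{HBK23} showed that a swap test distinguishes noisy pseudorandom states from Haar-random ones. That test detects impurity and does not recover a key. Niroula et al.~\cite{NLO26} replace the public keys of~\cite{FGSY25} by classical shadows, at the price of exponential-time verification. Our attack measures many copies jointly, so it does not apply to their scheme.

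\paragraph{Faults and leakage:} Recovering keys from faulty computations goes back to Boneh, DeMillo and Lipton~\cite{BDL97} and to Biham and Shamir~\cite{BS97}. Our algorithm is a passive quantum relative of their attacks. In delegated quantum computation, Kapourniotis, Leichtle, Music and Ollivier~\cite{KLMO25} observe that secret gates turn secret-independent noise into secret-dependent noise, and they design protections against it. Lacerda, Renes and Renner~\cite{LRR14} derive leakage resilience from fault tolerance. Theorem~\ref{thm:repair} applies the same principle, using the standard tools of concatenated codes~\cite{AGP06} and teleportation out of a code block~\cite{Kni05}.

\subsection{Summary}

\paragraph{Noise is a side channel.} In learning parities, the noise is independent of the secret. In a quantum circuit, the secret processes the noise. A circuit can therefore be hard to learn from perfect copies and easy to learn from slightly imperfect ones, and the No-Learning Assumption would put our ensembles in this position.

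\paragraph{The price of noisy keys.} For the iSWAP example, Corollary~\ref{cor:attack} and Theorem~\ref{thm:repair} both apply. The unencoded signer is broken. Under No-Learning, any unbounded encoding overhead suffices for security.

\subsection{Future directions}
\begin{itemize}
\item \textbf{Other gates and geometries.} Does the attack extend to generic gates at the full rate $p=\Theta(\log n/(nd))$, to fixed gate sets containing CNOT, or to two dimensions?
\item \textbf{Weaker attackers.} Can the leak be exploited with single-copy measurements? This bears directly on signatures made from classical shadows.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} We write $\tr$ for the trace normalized by $\tr\Id=1$, and we set $\langle Y,O\rangle=\tr(Y^\dagger O)$ and $\|O\|_2^2=\langle O,O\rangle$. For a two-qubit operator $V$, let $V^{(2)}$ be its component on the nine Paulis that act nontrivially on both qubits. The set $\cG$ is \emph{$\Delta$-separated} if, for all distinct $g,h\in\cG$, one of the six one-qubit Paulis $P$ has $\|(g^\dagger hPh^\dagger g)^{(2)}\|_2\ge\Delta$. We assume that gate entries are efficiently computable to any required precision.

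\paragraph{Noisy circuits.} The number $n$ is even, and layer $U_s$ acts on the pairs $(j,j+1)$ with $j\equiv s\pmod 2$. Put $W_s=U_s\cdots U_1$ and $\ket{\psi_s}=W_s\ket{0^n}$. The channel $\cD_p$ leaves a qubit alone with probability $1-p$. Otherwise a \emph{fault} occurs, and it applies a uniformly random element of $\{\Id,X,Y,Z\}$. Starting from $\rho_0=\proj{0^n}$, define
\[
\sigma_s=U_s\rho_{s-1}U_s^\dagger,\qquad \rho_s=\cD_p^{\otimes n}(\sigma_s),\qquad \rho_C=\rho_d .
\]
A \emph{single-fault state at time $s$} is the output of the first $s$ layers with one Pauli inserted on one qubit after one of these layers.

The \emph{$\eps$-No-Learning Assumption}~\cite{FGSY25} concerns a quantum polynomial-time algorithm that receives polynomially many copies of $\ket C$, for $C$ uniform in a given class. It says that the algorithm outputs a circuit $D$ in the class with $|\langle C|D\rangle|^2\ge\eps$ with probability at most $\eps$.

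\paragraph{Gate parameters.} Three numbers in $[0,1]$ measure how far a gate $g$ is from degenerate.
\begin{itemize}
\item Write $g=\sum_{i=1}^4s_iA_i\otimes B_i$, with $s_i\ge0$ and orthonormal operator bases $\{A_i\}$ and $\{B_i\}$. Then $a(g)=4\min_is_i^2$. The gate is dual-unitary exactly when $a(g)=1$.
\item $\beta(g)$ is twice the least eigenvalue of a one-qubit marginal of $g\ket{00}$.
\item $b(g)$ is the minimum of $\|(g^\dagger Og)^{(2)}\|_2$ over traceless operators $O$ on either single qubit with $\|O\|_2=1$.
\end{itemize}
Let $w(g)$ be the smallest of the three.

\paragraph{Testing positivity.} We use density matrix exponentiation~\cite{LMR14}, in the form proved in~\cite{KLL17}. Let $X=\sum_{i=1}^4c_i\omega_i$, for states $\omega_i$ and known reals $c_i$ with $\sum_i|c_i|\le\Gamma$. From copies of the $\omega_i$, one can implement $e^{-iXt}$ to diamond-norm error $\delta$ in time $\poly(n,\Gamma t,1/\delta)$. Using $\proj1\otimes\omega_i$ in place of $\omega_i$ gives the controlled version.

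\begin{lemma}\label{lem:test}
For such an $X$, one can distinguish $X\succeq0$ from $\lambda_{\min}(X)\le-\gamma$, with error probability $\delta$, in time $\poly(n,\Gamma/\gamma,1/\delta)$.
\end{lemma}
\begin{proof}
Run phase estimation for $X$, to accuracy $\gamma/3$, on $O(\Gamma\gamma^{-1}\log(1/\delta))$ copies of each $\omega_i$. Reject if some estimate is below $-\gamma/2$. Choose the error probability of each run so that all runs are accurate except with probability $\delta/2$. If $X\succeq0$, accurate runs never reject. If $\ket v$ has eigenvalue at most $-\gamma$, then $\bra v\omega_i\ket v\ge\gamma/\Gamma$ for some $i$, so some run finds that eigenvalue with probability $1-\delta/2$.
\end{proof}

\section{Learning from noisy copies}\label{sec:alg}

\begin{definition}[Rigidity]\label{def:rigid}
Let $1\le s<d$, and let $(j,j+1)$ be a pair of layer $s+1$. The circuit is \emph{$\eps$-rigid at $(s,j)$} if, for every Hermitian operator $V$ on this pair with $V^{(2)}\ne0$, there is a unit vector $\ket\phi$ such that:
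\begin{enumerate}
\item[(i)] $\ket\phi$ is orthogonal to $\ket{\psi_s}$ and to all single-fault states at time $s$;
\item[(ii)] $|\bra\phi V\ket{\psi_s}|\ge\eps\|V^{(2)}\|_2$;
\item[(iii)] in $W_s^\dagger\ket\phi$, every qubit at distance more than $5d$ from $j$ is in the state $\ket0$.
\end{enumerate}
The circuit is \emph{$\eps$-rigid} if this holds at every $(s,j)$.
\end{definition}

\begin{mdframed}
\begin{protocol}\label{prot:learn}\textbf{Learning by positivity}\end{protocol}
\noindent\textbf{Input}: copies of $\rho_C$, the gate set $\cG$ and the rate $p$.
\begin{enumerate}
\item For $s=d,d-1,\dots,2$ and each pair of layer $s$, select the gate $h\in\cG$ such that
\[
\sigma_s-\tfrac p4\,(hPh^\dagger)\,\sigma_s\,(hPh^\dagger)\succeq0
\]
for all six one-qubit Paulis $P$ on the pair. Test this by Lemma~\ref{lem:test} with $\gamma=p^2F$, accessing $\sigma_s$ through the layers already found.
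\item For each pair of layer 1, estimate the overlap of its marginal in $\sigma_1$ with $h\ket{00}$ for all $h\in\cG$. Select the largest.
\end{enumerate}
\end{mdframed}

\begin{theorem}\label{thm:alg}
Let $\cG$ be $\Delta$-separated, let $C$ be $\eps$-rigid, and let $0<p\le10^{-5}\eps^2\Delta^2/d^4$. Then Protocol~\ref{prot:learn} learns $C$ with error $\delta$ in time $\poly(n,d,|\cG|,1/p,1/F,1/\delta)$.
\end{theorem}

The main step is to show that a wrong guess produces a visible negative eigenvalue. A typical copy may contain $\Theta(\log n)$ faults, so a first-order expansion in $p$ is not enough. We argue locally instead.

\begin{lemma}\label{lem:neg}
Let $V$ be a Hermitian unitary on $(j,j+1)$. Let $\ket\phi$ be a unit vector that satisfies (i), (iii) and $|\bra\phi V\ket{\psi_s}|\ge\eta$. If $p\le10^{-5}\eta^2/d^4$, then
\[
\bra\phi\big(\rho_s-\tfrac p4V\rho_sV\big)\ket\phi\le-p\eta^2F/32 .
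\]
\end{lemma}

\begin{proof}
Conjugate by $W_s$, setting $\tau=W_s^\dagger\rho_sW_s$, $\tilde V=W_s^\dagger VW_s$ and $\ket{\tilde\phi}=W_s^\dagger\ket\phi$. The state $\tau$ is the output of a noisy nearest-neighbor circuit of depth at most $2d$, and this circuit is the identity when no fault occurs. Hence the marginal of $\tau$ on a set of qubits depends only on the faults within distance $2d$ of that set. Marginals on sets more than $4d$ apart are in tensor product.

Let $J_0=\emptyset$, and for $m\ge1$ let $J_m$ be the set of qubits within distance $5dm$ of $j$. Let $Z_m$ be the probability that measuring $\tau$ gives $0$ on every qubit outside $J_m$. Then $Z_0\ge F$, and $Z_m=1$ for large $m$. Put $q=25d^2p$, so that $q\le\eta^2/16$.

\emph{Step 1: distant faults contribute a common factor.} We use an induction in the style of the Lov\'asz local lemma. At most $25d^2$ noise locations lie within distance $2d$ of the shell $J_{m+1}\setminus J_m$. So the shell shows a $1$ with probability at most $q$, independently of the qubits outside $J_{m+2}$. Therefore
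\[
Z_{m+1}-Z_m\le qZ_{m+2}.
\]
If $Z_{m+2}\le2Z_{m+1}$, this gives $Z_m\ge(1-2q)Z_{m+1}\ge Z_{m+1}/2$. By downward induction, $Z_{m+1}\le2Z_m$ for all $m$. In particular,
\begin{equation}\label{eq:Z}
Z_3\le8Z_0,\qquad Z_1-Z_0\le4qZ_0 .
\end{equation}

\emph{Step 2: the negative term is large.} The operator $\tilde V$ is supported in $J_1$. By (iii), $\tilde V\ket{\tilde\phi}=\alpha\ket{0^n}+\ket\xi$, where $|\alpha|\ge\eta$, $\|\xi\|\le1$, and $\ket\xi$ is a combination of nonzero strings that vanish outside $J_1$. Those strings have total probability $Z_1-Z_0$, so $\bra\xi\tau\ket\xi\le Z_1-Z_0$. By the triangle inequality and~\eqref{eq:Z},
\[
\|\tau^{1/2}\tilde V\ket{\tilde\phi}\|\ge(\eta-2\sqrt q)\sqrt{Z_0}\ge\tfrac\eta2\sqrt{Z_0}.
\]
Thus $\bra\phi V\rho_sV\ket\phi\ge\eta^2Z_0/4$.

\emph{Step 3: the positive term needs two nearby faults.} Let $\Pi$ be the rank-one projector, on the qubits of $J_2$, onto the corresponding factor of $\ket{\tilde\phi}$. Dropping the condition on $J_3\setminus J_2$ and using independence,
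\[
\bra{\tilde\phi}\tau\ket{\tilde\phi}\le\Tr(\Pi\tau)\,Z_3 .
\]
In computing $\Tr(\Pi\tau)$ we may keep only the noise locations within distance $2d$ of $J_2$, of which there are at most $25d^2$. If at most one of them is faulty, the state is $E\ket{0^n}$, where $E$ is supported on an interval of at most $2d$ qubits.

If this interval lies in $J_2$, then $\|\Pi E\ket{0^n}\|=|\bra{\tilde\phi}E\ket{0^n}|=0$ by (i). Otherwise the interval misses $J_1$, so the qubits of $J_1$ are all zero. Then $\Pi E\ket{0^n}=0$ again, because $\langle\tilde\phi|0^n\rangle=0$. Two or more faults occur with probability at most $q^2/2$. By~\eqref{eq:Z}, $\bra\phi\rho_s\ket\phi\le4q^2Z_0$.

Finally, $4q^2=2500d^4p^2\le p\eta^2/32$. The quantity in the lemma is therefore at most $Z_0(p\eta^2/32-p\eta^2/16)\le-p\eta^2F/32$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Suppose that the layers above $s$ have been found. We access $\sigma_s$ by probabilistic error cancellation~\cite{TBG17}. The operator $\sigma_s$ is obtained from $\rho_d$ by known unitaries and at most $nd$ applications of
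\[
\cD_p^{-1}=(\mathrm{id}-p\,\cD_1)/(1-p).
\]
Expanding the product gives $\sigma_s=c_+\omega_+-c_-\omega_-$, where $\omega_\pm$ are states and
\[
c_++c_-\le\Big(\frac{1+p}{1-p}\Big)^{nd}\le F^{-2}.
\]
To prepare $\omega_+$ or $\omega_-$, mark each location independently with probability $p/(1+p)$, conditioned on an even or odd number of marks. Then run the known layers backwards on one copy of $\rho_d$, applying $\cD_1$ at the marks. Each parity has probability at least $p/2$, so this is efficient. Lemma~\ref{lem:test} now applies to the operators in step 1, with $\Gamma=2F^{-2}$.

Let $g$ be the true gate on a pair and $h$ a candidate. Conjugating by $U_s$ turns the tested operator into
\[
\rho_{s-1}-\tfrac p4V\rho_{s-1}V,\qquad V=g^\dagger hPh^\dagger g .
\]
If $h=g$, then $V=P$. On the qubit of $P$, write $\rho_{s-1}=\cD_p(\sigma')$ for a state $\sigma'$. Then
\[
\rho_{s-1}\succeq p\,\cD_1(\sigma')=p\,\cD_1(\rho_{s-1})\succeq\tfrac p4P\rho_{s-1}P,
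\]
so $g$ passes. If $h\ne g$, some $P$ has $\|V^{(2)}\|_2\ge\Delta$. Rigidity and Lemma~\ref{lem:neg}, with $\eta=\eps\Delta$, give an eigenvalue at most $-p\eta^2F/32\le-p^2F$. So $h$ fails. Running each of the at most $3nd|\cG|$ tests with sufficiently small error probability recovers layers $d,\dots,2$ exactly.

The state $\sigma_1$ is the product of the first-layer states $g\ket{00}$. Using $\omega_\pm$, estimate each overlap in step 2 to within $\delta/n$. Each of the $n/2$ selected states then has fidelity at least $1-2\delta/n$ with the true one. Hence $|\langle C|D\rangle|^2\ge1-\delta$.
\end{proof}

\section{Rigidity of brickwork circuits}\label{sec:rigid}

Fix $(s,j)$ and relabel the pair as $(0,1)$. For $L\le s$, let $T=U_s\cdots U_{s-L+1}$, and number its layers $1,\dots,L$. In layer $i$, the backward light cone of the pair is bounded by a gate $\lambda_i$ on $(i-L-1,i-L)$ and a gate $\mu_i$ on $(L-i+1,L-i+2)$. We call these the \emph{ray gates}.

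The products $A=\lambda_L\cdots\lambda_1$ and $B=\mu_L\cdots\mu_1$ act on $[-L,0]$ and $[1,L+1]$. The gates strictly between the rays form a circuit $\Tin$ on $[-L+2,L-1]$. For $V$ on $(0,1)$,
\begin{equation}\label{eq:cone}
T^\dagger VT=\Tin^\dagger(A\otimes B)^\dagger V(A\otimes B)\Tin .
\end{equation}
This cone has $2L+2$ qubits at its base. A fault after any layer of $T$, pulled back to the input of $T$, is supported on an interval of at most $2L$ qubits. That interval is a union of pairs of the first layer of $T$.

\subsection{A worst-case bound}

\begin{lemma}\label{lem:worst}
Let $n\ge4s$ and $L=s$. Put $\kappa_A=\beta(\lambda_1)\prod_{i=2}^sa(\lambda_i)$ and $\kappa_B=\beta(\mu_1)\prod_{i=2}^sa(\mu_i)$. If these are positive, the circuit is $\sqrt{\kappa_A\kappa_B}$-rigid at $(s,j)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the product of the projectors $\Id-\proj{00}$ on the two end pairs $(-s,-s+1)$ and $(s,s+1)$. Since $n\ge4s$, no pulled-back fault meets both pairs. So $\Pi W_s^\dagger$ annihilates $\ket{\psi_s}$ and every single-fault state. We take $\ket\phi$ proportional to $W_s\Pi W_s^\dagger V\ket{\psi_s}$. Then (i) and (iii) hold, and $|\bra\phi V\ket{\psi_s}|=\|\Pi W_s^\dagger V\ket{\psi_s}\|$. It remains to bound this norm.

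Let $A_0$ and $B_0$ be the isometries obtained from $A$ and $B$ by fixing their end pairs to $\ket{00}$. Put $A_\perp=\Id-A_0A_0^\dagger$ and $B_\perp=\Id-B_0B_0^\dagger$. Let $\ket\Theta=\Tin\ket{0\cdots0}$, and expand $V=\sum v_{PQ}P\otimes Q$ in Paulis. Since $A_\perp A_0=0$ and $B_\perp B_0=0$, equation~\eqref{eq:cone} gives
\begin{equation}\label{eq:norm}
\|\Pi W_s^\dagger V\ket{\psi_s}\|=\Big\|\sum_{P,Q\ne\Id}v_{PQ}\,(A_\perp PA_0\otimes B_\perp QB_0)\ket\Theta\Big\| .
\end{equation}

Write $\mathcal E(\cdot)=\Tr(\cdot)\,\Id/2$ for the channel, on any input space, that outputs a maximally mixed qubit. Let $\Phi$ be the channel that applies $A_0$ and keeps only qubit $0$. We claim that $\Phi-\kappa_A\mathcal E$ is completely positive.

To see this, follow the right output of each $\lambda_i$. After $\lambda_1$, its state dominates $\beta(\lambda_1)\Id/2$. Each later ray gate $g$ takes this qubit as its left input, and its own left output is discarded. When the left input is $\Id/2$, the gate acts on the right qubit by
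\[
\omega\mapsto\Tr_1\big[g(\tfrac\Id2\otimes\omega)g^\dagger\big]=\sum_is_i^2B_i\omega B_i^\dagger .
\]
Since $\sum_iB_i\omega B_i^\dagger=4\mathcal E(\omega)$, this channel minus $a(g)\mathcal E$ is completely positive. The claim follows by induction along the ray.

Now take any four vectors $\ket{\xi_P}$, for $P\in\{\Id,X,Y,Z\}$, on the input of $A_0$ and an arbitrary reference system. The block operator $[PQ]_{P,Q}$ is positive semidefinite, and $\mathcal E^*(PQ)=\delta_{PQ}\Id$. By the claim,
\[
\Big\|\sum_PPA_0\ket{\xi_P}\Big\|^2=\sum_{P,Q}\bra{\xi_P}\Phi^*(PQ)\ket{\xi_Q}\ge\kappa_A\sum_P\|\xi_P\|^2 .
\]
Choose $\ket{\xi_\Id}$ to cancel the component of the other three terms in the range of $A_0$. This gives
\[
\Big\|\sum_{P\ne\Id}A_\perp PA_0\ket{\xi_P}\Big\|^2\ge\kappa_A\sum_{P\ne\Id}\|\xi_P\|^2 .
\]
The mirror-image bound holds for $B$. Applying both shows that the square of~\eqref{eq:norm} is at least $\kappa_A\kappa_B\|V^{(2)}\|_2^2$.
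\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:du}]
Every gate has $a(g)=1$. By Lemma~\ref{lem:worst}, every circuit of depth $d\le n/4$ is $\eps$-rigid with $\eps=\min_g\beta(g)>0$. A fixed separated set is $\Delta$-separated for some constant $\Delta>0$, so Theorem~\ref{thm:alg} applies. For the last sentence of the theorem, $F\ge1/\poly(n)$ gives $p=O(\log n/(nd))$. Then $pd^4=O(d^3\log n/n)=o(1)$.
\end{proof}

\subsection{Random circuits of any polynomial depth}

For general gates, the bound of Lemma~\ref{lem:worst} decays exponentially in $s$. In a random circuit we can stop following the rays after $O(\log n)$ layers.

\begin{lemma}\label{lem:random}
Draw the gates independently from a distribution that is invariant under left multiplication by $\Cl$ and has $K=\E\,w(g)^{-\theta}<\infty$ for some $\theta>0$. There is a constant $c=c(\theta,K)$ such that, for $d\le\poly(n)$, the circuit is $(nd)^{-c}$-rigid with probability $1-O(1/n)$.
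\end{lemma}

\begin{proof}
Fix $(s,j)$. We show that rigidity fails there with probability $O((nd)^{-2})$, and then take a union bound. Let $L=\lceil\log_2(nd)\rceil$. For any fixed set of at most $54L$ gates, Markov's inequality gives $\Pr[\prod w(g)\le x]\le K^{54L}x^\theta$. So, for a large enough constant $c$,
\begin{equation}\label{eq:prod}
\prod w(g)\ge2(nd)^{-c}\quad\text{except with probability }(nd)^{-2}.
\end{equation}
If $s<27L$, then Lemma~\ref{lem:worst} and~\eqref{eq:prod} finish the proof. Assume from now on that $s\ge27L$. Let $T$ be the last $L$ layers, and put $r=s-L$.

\emph{Step 1: from operators to vectors.} Let $I=[-L,L+1]$ be the base of the cone, and let $J=[-3L,3L+1]$. Let $\omega$ be the marginal of $\ket{\psi_r}$ on $J$, multiplied by $2^{|J|}$. By Lemma~\ref{lem:purity} and Markov's inequality, $\omega\succeq\Id/2$ except with probability
\[
4^{|J|+1}\big(2^{|J|-n}+(16/25)^{25L}\big)\le2^{18L+8-n}+2^{6-4L}=O((nd)^{-2}).
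\]
Assume that this holds. For an operator $Y$ on $I$, put $\ket{\phi_Y}=Y\omega^{-1}\ket{\psi_r}$. For every operator $O$ on $J$,
\begin{equation}\label{eq:dual}
\bra{\phi_Y}O\ket{\psi_r}=\langle Y,O\rangle,\qquad \|\phi_Y\|^2=\tr(Y^\dagger Y\omega^{-1})\le2\|Y\|_2^2 .
\end{equation}

Let $\mathcal K$ be the span of the Paulis on $I$ that are nontrivial on every qubit of $I$. We will take $Y=\Tin^\dagger Y_0\Tin$ with $Y_0\in\mathcal K$. The circuit $\Tin$ does not touch the qubits $-L$ and $L+1$, so the partial trace of $Y$ over either of them is zero.

\emph{Step 2: the constraints.} Pull the single-fault states back through $T$. Consider a fault after a layer of $T$ whose interval meets $I$. Its state is $E\ket{\psi_r}$, where $E$ is supported in $J$ and misses one of the two end qubits of $I$. By~\eqref{eq:dual}, $\ket{\phi_Y}$ is orthogonal to this state, and also to $\ket{\psi_r}$.

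Every other fault either occurs by time $r$ or has an interval disjoint from $I$. In both cases, its pulled-back state does not depend on the gates of $\Tin$. Orthogonality to these states amounts to $Y\perp\mathcal R$, for an operator space $\mathcal R$ of dimension at most $3nd$ that does not depend on $\Tin$. Equivalently, we need $Y_0\perp\mathcal R_0$, where $\mathcal R_0$ is the projection of $\Tin\mathcal R\Tin^\dagger$ onto $\mathcal K$.

\emph{Step 3: the signal.} Let $M(V)$ be the projection of $(A\otimes B)^\dagger V(A\otimes B)$ onto $\mathcal K$. It depends only on $V^{(2)}$. To compute it, pull $V^{(2)}$ back through the ray gates one at a time, keeping at each gate only the part that is nontrivial on both of its inputs. A discarded part remains trivial on some qubit, so it never contributes. Each step multiplies the norm by at least $b(g)$. By~\eqref{eq:prod}, we may assume that
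\[
\|M(V)\|_2\ge2(nd)^{-c}\|V^{(2)}\|_2\quad\text{for all }V.
\]
The image $\mathcal M$ of $M$ has dimension at most $9$, and it does not depend on $\Tin$.

\emph{Step 4: the constraints miss the signal.} Condition on all gates outside $\Tin$. Let $u$ be a product of uniformly random one-qubit Cliffords on the $2L-2$ qubits of $\Tin$. Each factor can be absorbed into the last gate of $\Tin$ on its qubit, so $u\Tin$ has the same distribution as $\Tin$. This replacement changes $\mathcal R_0$ to $u\mathcal R_0u^\dagger$.

One-qubit Cliffords act irreducibly on the complex span of $X,Y,Z$. By Schur's lemma, averaging the projector $\Pi_{\mathcal M}$ over $u$ gives an operator of norm at most $9\cdot3^{-(2L-2)}$. Hence
\[
\E\,\Tr(\Pi_{\mathcal R_0}\Pi_{\mathcal M})\le243\,nd\,9^{-L}=O((nd)^{-2}).
\]
By Markov's inequality, we may assume that this trace is at most $1/2$.

Given $V$, let $Y_0$ be the component of $M(V)$ orthogonal to $\mathcal R_0$. Then $\|Y_0\|_2^2\ge\|M(V)\|_2^2/2$. Put $\ket\phi=T\ket{\phi_Y}/\|\phi_Y\|$. Step 2 gives (i). Equations~\eqref{eq:cone} and~\eqref{eq:dual} give
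\[
|\bra\phi V\ket{\psi_s}|=\frac{\|Y_0\|_2^2}{\|\phi_Y\|}\ge\frac{\|M(V)\|_2}{2}\ge(nd)^{-c}\|V^{(2)}\|_2,
\]
which is (ii). Finally, $W_r^\dagger Y\omega^{-1}W_r$ is supported within distance $3L+1+r\le5d$ of qubit $0$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
We use Lemma~\ref{lem:gates}. In case (a), $\cG$ is separated and $w>0$ on $\cG$, so Lemma~\ref{lem:random} applies to the uniform distribution on $\cG$.

In case (b), the gates of $C$ are distinct entries of the list except with probability $1/(nd)$. Given that they are distinct, they are independent and Haar-random, and Lemma~\ref{lem:random} applies to the Haar measure. The list is $(nd)^{-O(1)}$-separated with probability $1-O(1/n)$.

In both cases $\eps\Delta\ge(nd)^{-O(1)}$. For a large enough $c$, the bound $p\le(nd)^{-c}$ implies the hypothesis of Theorem~\ref{thm:alg}, and it also gives $F\ge1/2$.
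\end{proof}

\section{NISQ-friendly quantum cryptography with noisy keys}\label{sec:crypto}

\subsection{Recovering the key}

\begin{proof}[Proof of Corollary~\ref{cor:attack}]
The adversary runs Protocol~\ref{prot:learn} with $\delta=1/n$ on each block of the public key. Each circuit that it outputs passes its projection test with probability $1-O(1/n)$. By Markov's inequality, at least $t/2$ of the $t$ tests pass with probability $1-O(1/n)$. This inverts the OWSG. The circuits recovered for a message bit form a signature on that bit.
\end{proof}

\subsection{Signatures that are secure with noisy keys}

We use the following form of the threshold theorem.

\begin{fact}[{\cite[Sections 3--5]{AGP06}}]\label{fact:ft}
There are constants $p_0>0$ and $c_0\ge7$ with the following property. A Clifford$+T$ circuit with $N$ locations has a level-$\ell$ simulation in the concatenated Steane code with at most $c_0^\ell N$ locations, in which consecutive gadgets are separated by error correction. A gadget together with its adjacent error corrections is called an extended rectangle. Under independent faults of rate $p<p_0$, all extended rectangles are \emph{good} except with probability $Np_0(p/p_0)^{2^\ell}$.

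In a good extended rectangle, whatever the input to its leading error corrections, the gadget and its trailing error corrections followed by ideal decoding are equivalent to ideal decoding followed by the ideal operation. The same holds for preparations, which have no input, and for measurements, which have no quantum output.
\end{fact}

A small logical error alone does not prove security, because the errors left on the output qubits could still depend on the key. We therefore let the key influence the output qubits only through classical teleportation outcomes. Let $\ell$ be the largest integer with $c_0^\ell\le f(n)$.

\begin{mdframed}
\begin{protocol}\label{prot:gen}\textbf{Public-key generation for one circuit $C$}\end{protocol}
\begin{enumerate}
\item Prepare $\ket C$ in $n$ code blocks by the level-$\ell$ simulation.
\item Timed to finish together with step 1, prepare $n$ bare Bell pairs $\mathsf A_i\mathsf B_i$. Encode each $\mathsf A_i$ with an ordinary encoding circuit, and apply level-$\ell$ error correction to it.
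\item Perform a level-$\ell$ Bell measurement on block $i$ and $\mathsf A_i$, for each $i$.
\item Apply the teleportation corrections to $\mathsf B_1,\dots,\mathsf B_n$ and output these qubits. Keep nothing else public.
\end{enumerate}
\end{mdframed}

\begin{lemma}\label{lem:sim}
There is an efficient channel $\Lambda$, independent of $C$, such that the noisy output of Protocol~\ref{prot:gen} is within negligible trace distance of $\Lambda(\proj C)$. The channel acts as the identity with probability at least $(1-p)^{O(nf)}$.
\end{lemma}

\begin{proof}
Define $\Lambda$ as follows. Run the noisy step 2 and ideally decode each $\mathsf A_i$. Perform ideal Bell measurements between the input qubits and the $\mathsf A_i$. Then run the noisy step 4, including the noise on the $\mathsf B_i$ while they wait. This channel does not depend on $C$, and it has $O(nf)$ noisy locations. If none of them is faulty, it is perfect teleportation.

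Couple the real process and $\Lambda$ by giving them the same faults at their shared locations. Suppose that all extended rectangles of steps 1 and 3 are good. By Fact~\ref{fact:ft}, we may replace the measurements by ideal decoders followed by ideal measurements, and then move the decoders backwards.

On the blocks of step 1, the decoders move all the way to the preparations, which leaves the ideal state $\ket C$. On each $\mathsf A_i$, the decoder stops just after the error correction of step 2. What remains is exactly $\Lambda$, with the shared faults, applied to $\ket C$.

The trace distance is therefore at most the probability of a bad extended rectangle, which is $O(nd)\cdot(O(p))^{2^\ell}$. This is negligible, because $p=O(1/n)$ and $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:repair}]
We use the Lamport-type scheme of~\cite{MY22,FGSY25}, with each block of the public key produced by Protocol~\ref{prot:gen}. The operation count follows from Fact~\ref{fact:ft}.

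\emph{Correctness.} The verifier applies $C^\dagger$ to a block with its unencoded noisy device and checks for the outcome $0^n$. By Lemma~\ref{lem:sim}, this test passes with probability at least
\[
\eta=(1-p)^{O(nd)}-\negl(n)\ge1/\poly(n).
\]
Use $t=\lceil n/\eta^2\rceil$ circuits for each message bit, and accept if at least $\eta t/2$ tests pass. By Hoeffding's inequality, an honest signature is rejected with probability at most $e^{-n/2}$.

\emph{Security.} Suppose that a forger with polynomially many noisy public keys succeeds with inverse-polynomial probability $\alpha$, for infinitely many $n$. By Lemma~\ref{lem:sim}, replacing each of its noisy blocks by $\Lambda$ applied to the ideal block changes $\alpha$ negligibly.

We build a learner. It receives copies of $\ket C$, picks a random message bit and a random index $i\le t$, and places $\Lambda(\proj C)$ in that block. It samples all the other circuits itself. It aborts if the forger asks for a signature on the chosen bit, and otherwise it outputs the $i$-th circuit $D$ of the forgery.

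An accepted forgery passes at least one test. So, counting an abort as zero,
\[
\E\,|\langle C|D\rangle|^2\ge\eps:=\frac{\alpha}{2t}-\negl(n).
\]
Hence $|\langle C|D\rangle|^2\ge\eps/2$ with probability at least $\eps/2$. Since $\eps$ is inverse-polynomial, this contradicts $\negl(n)$-No-Learning.
\end{proof}

\appendix

\section{Local mixing in random circuits}

We include the standard domain-wall bound on purity (see, for example,~\cite{NVH18}) in the form that we need.

\begin{lemma}\label{lem:purity}
Suppose that the gates are independent and that their distribution is invariant under left multiplication by $\Cl$. Let $\varrho$ be the marginal of $\ket{\psi_r}$ on an interval $J$ of even size $m<n$. Then
\[
\E\Tr\big[(\varrho-2^{-m}\Id)^2\big]\le2^{m-n}+(16/25)^{r-1}.
\]
\end{lemma}

\begin{proof}
Let $\mathbb F_S$ swap the qubits in $S$ between two copies of the system, so that $\Tr\varrho^2$ is the expectation of $\mathbb F_J$. Pull this operator back through the averaged layers. A gate with both or neither of its qubits in $S$ preserves $\mathbb F_S$. Since $\Cl$ is a 2-design, a gate with exactly one qubit in $S$ maps $\mathbb F_S$ to $\frac25(\mathbb F_{S^-}+\mathbb F_{S^+})$. Here $S^-$ contains neither qubit of the gate and $S^+$ contains both.

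Every $\mathbb F_S$ has expectation $1$ on the input. Thus $\E\Tr\varrho^2=\sum_Sx_S$, with nonnegative weights on proper intervals, the empty set and the whole ring.

The function $h(S)=2^{-|S|}+2^{|S|-n}$ satisfies $\frac25(h(S^-)+h(S^+))=h(S)$, so $\sum_Sx_Sh(S)=h(J)$. Since $h\ge1$ on the empty set and on the whole ring, their total weight is at most $h(J)=2^{-m}+2^{m-n}$.

After the first step, both ends of a proper interval cut a gate in every layer. So the total weight on proper intervals is at most $(4/5)^{2(r-1)}$. Subtracting $2^{-m}$ gives the claim.
\end{proof}

\section{Gate sets}\label{app:gates}

\paragraph{iSWAP with one-qubit gates.} Let $\mathcal U$ be a set of one-qubit gates such that the lines spanned by the Bloch vectors of $uZu^\dagger$, for $u\in\mathcal U$, meet at angles at least $\alpha>0$. Define
\[
\cG_{\mathcal U}=\{(u\otimes v)\,\mathrm{iSWAP}\,(H\otimes H):u,v\in\mathcal U\}.
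\]
We have $\mathrm{iSWAP}=\frac12(\Id\Id+ZZ+iXX+iYY)$, and $\mathrm{iSWAP}\ket{{+}{+}}$ is maximally entangled. So $a=\beta=1$ on this set.

The set is also $(\sin\alpha)$-separated. Suppose that $h$ and $g$ have left factors $u\ne u'$; the case of the right factors is symmetric. Then $h(\Id\otimes X)h^\dagger=uZu^\dagger\otimes\Id$. The operator $u'^\dagger uZu^\dagger u'$ has a component of norm at least $\sin\alpha$ in the span of $X$ and $Y$. Conjugation by iSWAP sends $X\otimes\Id$ and $Y\otimes\Id$ to Paulis that are nontrivial on both qubits.

For $\mathcal U=\{H\sqrt X,H\sqrt Y,H\sqrt W\}$, with $W=(X+Y)/\sqrt2$, the angle is $\pi/4$. The Hadamards between consecutive layers cancel. Up to a final layer of Hadamards, this is the example after Theorem~\ref{thm:du}. All of its gates are products of Clifford and $T$ gates.

\begin{remark}\label{rem:clifford}
Take $|\mathcal U|=\Theta(n^{2/3})$ with $\alpha=\Omega(n^{-1/3})$, and let $\cG=\Cl\cup\cG_{\mathcal U}$. Let $d=\log^2n$ and $p=1/(n\log n)$. Since $|\cG_{\mathcal U}|=\Theta(n^{4/3})$, a uniformly random circuit uses only gates from $\cG_{\mathcal U}$ with probability $1-o(1)$. Also $pd^4=o(\sin^2\alpha)$. So Lemma~\ref{lem:worst} and Theorem~\ref{thm:alg}, applied to $\cG_{\mathcal U}$, learn such a circuit in polynomial time.
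\end{remark}

\paragraph{Generic gates.} We use the small-ball inequality for the Haar measure~\cite{FGZ24,AHS26}. If $Q$ is a polynomial in the entries of $g$ and $\bar g$ that is not identically zero on $U(4)$, then $\Pr[|Q(g)|\le x]=O(x^{\theta'})$ for some $\theta'>0$.

\begin{lemma}\label{lem:gates}
For almost every $(G_1,\dots,G_k)$, the set $\bigcup_i\Cl G_i$ is separated and has $w>0$. For Haar-random $g$, we have $\E\,w(g)^{-\theta}<\infty$ for some $\theta>0$. A list of $(nd)^3$ independent Haar-random gates is $(nd)^{-O(1)}$-separated with probability $1-O(1/n)$.
\end{lemma}

\begin{proof}
The numbers $a$ and $\beta$ are least eigenvalues of positive semidefinite matrices whose entries are bounded polynomials in $g$ and $\bar g$. The number $b^2$ is the smaller of two such eigenvalues, one for each qubit. So $w$ is at least a constant times the product $Q$ of the four determinants.

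No determinant vanishes identically. For $a$, take SWAP. For $\beta$, take a gate that prepares a Bell pair. For $b$, take $g=\sqrt{\mathrm{SWAP}}$, for which $(g^\dagger(\Id\otimes O)g)^{(2)}$ is a nonzero multiple of $\sum_PP\otimes[O,P]$. Since $U(4)$ is connected and the determinants are real-analytic, $Q$ is not identically zero. Hence $Q\ne0$ almost everywhere, and the small-ball inequality gives the moment bound.

Next let $S(g)=\sum_P\|(gPg^\dagger)^{(2)}\|_2^2$, summed over the six one-qubit Paulis. This is a nonzero polynomial. Its zero set is a proper subgroup of $PU(4)$, namely the normalizer of the span of those Paulis. The small-ball inequality, applied to $S(g^\dagger h)$ with a union bound over pairs, gives the claim about random lists.

For cosets, we need $S(G_i^\dagger uG_j)\ne0$ for all $u\in\Cl$, except when $i=j$ and $u=\Id$. If $i\ne j$, this holds almost surely because $G_i^\dagger uG_j$ is Haar-distributed. If $i=j$, it holds almost surely unless $S$ vanishes on the whole conjugacy class of $u$. That is impossible, because $PU(4)$ is simple and so a nontrivial conjugacy class generates it.
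\end{proof}

\end{document}
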